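\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\MM}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\modL}{\operatorname{mod}\text{-}\La}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\add}{add}

\title[Holomorphic bundles on noncommutative orbifolds]
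{Holomorphic bundles on noncommutative toric orbifolds
without the Fourier--Mukai transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a direct proof of Polishchuk's theorem that holomorphic bundles on the
quotient of an irrational noncommutative $2$-torus by a finite cyclic group form
an abelian category, derived equivalent to a finite-dimensional algebra. The
category is abelian because, for irrational $\theta$, a critical Sobolev
inequality holds with an arbitrarily small constant. The equivalence comes from
a tilting bundle made of meromorphic functions on the plane. Neither the
classification of holomorphic bundles on the torus nor the Fourier--Mukai
transform is used.
\end{abstract}
\maketitle

\section*{Introduction}

Fix an irrational number $\theta$ and a lattice $\Ga=\Z\tau+\Z\subset\C$. Smooth
functions on the noncommutative torus $T_{\theta,\tau}$ are series
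$\sum_{v\in\Ga}a_vU_v$ with rapidly decreasing complex coefficients. They form an
algebra $A=A_\theta$ under the rule
$$U_vU_w=\exp(\pi i\theta\det(v,w))U_{v+w},$$
the determinant being taken in the basis $(\tau,1)$. The complex structure is the
derivation $\de(U_v)=vU_v$. Let $G\subset\C^*$ be a nontrivial group of roots of
unity preserving $\Ga$, so that its order $m$ is $2$, $3$, $4$ or $6$. It acts on
$A$ by $g(U_v)=U_{gv}$. We write the crossed product as
$B=B_\theta=\bigoplus_{g\in G}AW_g$, where $W_gaW_g^{-1}=g(a)$.

Following Polishchuk \cite{P2}, a \emph{holomorphic bundle} on
$T_{\theta,\tau}/G$ is a finitely generated projective right $B$-module $P$ with
a $\C$-linear operator $\nb$ such that
\begin{equation}\label{leibniz}
\nb(xa)=\nb(x)a+x\de(a),\qquad \nb(xW_g)=g^{-1}\nb(x)W_g
\end{equation}
for $x\in P$, $a\in A$, $g\in G$. This is the twisted Leibniz rule of \cite{P2}
written on generators, with $\de$ and $\nb$ divided by $2\pi i$. Morphisms are
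$B$-linear maps commuting with $\nb$. We denote the resulting category by
$\HH=\Hol(T_{\theta,\tau}/G)$. Our aim is a short proof of the main theorem of
\cite{P2}.

\begin{thm}[Polishchuk]\label{main}
The category $\HH$ is abelian, and there is an exact equivalence
$$D^b(\HH)\simeq D^b(\modL).$$
Here $\La$ is the path algebra of an acyclic quiver $Q$ modulo quadratic
relations, and $\modL$ denotes its finite-dimensional right modules. For
$m=2,3,4,6$ the quiver has $N=6,8,9,10$ vertices, respectively.
\end{thm}

The algebra $\La$ is the same as in \cite{P2}. We recall it in
section~\ref{cover-sec}.

The proof in \cite{P2} starts from the identification of holomorphic bundles on
$T_{\theta,\tau}$ with a tilted heart in the derived category of $E=\C/\Ga$. This
takes two earlier papers: the Fourier--Mukai transform is constructed in
\cite{PS}, and all holomorphic bundles are classified in \cite{P1}, using ample
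sequences and Rieffel's classification of projective modules. One then makes the
transform equivariant, compares the derived categories of the two equivariant
hearts, and finds a full exceptional collection of $G$-sheaves on $E$. The last
step can also be taken from the theory of weighted projective lines
\cite{GL,CCZ}. A much more general noncommutative Fourier--Mukai duality, for
dg-categories, was obtained recently in \cite{AB}.

We use none of these results and stay inside $\HH$. There are two steps. In
section~1 we show that the projections onto the graphs of $sf$, for a holomorphic
map $f$ and $s>0$, form a precompact family. This forces $f$ to have projective
kernel and cokernel. On a commutative torus compactness fails, since energy
concentrates at the zeros of $f$. Lemma~\ref{sobolev} excludes this because $A$
has no finite-dimensional representations. It is the main new ingredient, and the
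only place where the irrationality of $\theta$ enters. In section~2 we construct
holomorphic bundles as spaces of meromorphic functions on $\C$, on which $\nb$ is
multiplication by $z$ and $G$ acts by rotations. Morphisms between them are
elliptic functions. This gives an exceptional collection, which is full by
Liouville's theorem.

Beyond textbook material we quote three classical facts, stated below as
(F1)--(F3). The second theorem of \cite{P2} follows as well, without the
computations of unbounded traces used there.

\begin{thm}\label{K-thm}
Forgetting $\nb$ gives an isomorphism $K_0(\HH)\simeq K_0(B_\theta)$. In
particular, $K_0(B_\theta)\simeq\Z^N$.
\end{thm}

For a topological computation of $K_0(B_\theta)$ see \cite{ELPW}.

Several ideas are borrowed. Scaling the graph of a map is MacPherson's graph
construction \cite{BFM}. The estimate for projections follows the small energy
argument of Sacks and Uhlenbeck \cite{SU}; for holomorphic projections and their
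energy see \cite{UY} and, on noncommutative tori, \cite{DKL}. The description of
$\Ext^1$, its finiteness and Serre duality are adapted from \cite{PS,P1}. For the
Fock model of Heisenberg modules see \cite{LM}, and for the action of $G$ on such
modules see \cite{W,ELPW,CL}. Our bundles $F(D)$ imitate the summands of the
Geigle--Lenzing tilting bundle \cite{GL}, and our exceptional collection imitates
that of \cite[Corollary 1.3]{P2}.

\section{The abelian category of holomorphic bundles}

\subsection{Generalities on holomorphic structures}\label{gen-sec}

A $B$-module is finitely generated and projective if and only if it is so over
$A$. Indeed, $B$ is free of finite rank over $A$, and an $A$-linear section of a
$B$-linear surjection can be averaged over $G$.

For $w\in\C$ let $B_w$ denote the module $B$ with the holomorphic structure
$$\nb(aW_g)=g^{-1}(\de a+wa)W_g.$$
A module of the form $eB^n$, with $e$ idempotent, inherits the holomorphic
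structure $e\nb$ from $B_0^n$. So every finitely generated projective module
has one.

Everything in section~1 also applies to $G=1$, that is, to holomorphic bundles on
$T_{\theta,\tau}$. Choosing a holomorphic structure on a complementary module, we
see that such a bundle is a holomorphic direct summand of $(A^n,\de+\phi)$, for
any large $n$ and some $\phi\in M_n(A)$.

Put $U_v^*=U_{-v}$ and $\tr(\sum a_vU_v)=a_0$, and extend these operations to
matrices. For a matrix $y=\sum y_vU_v$ let $\|y\|$ be its $C^*$-norm, and let
$\|y\|_2^2=\tr(y^*y)=\sum|y_v|^2$. Then $\|y^*\|_2=\|y\|_2$ and
$\|xy\|_2\le\|x\|\,\|y\|_2$. We will use the following fact \cite{Co}.

\medskip\noindent
(F1) \emph{The algebra $M_n(A)$ is closed under holomorphic functional calculus
in its $C^*$-completion.}
\medskip

Define the derivation $\pa(U_v)=\bar vU_v$ and put $\Delta=\pa\de$. Then
\begin{equation}\label{conj}
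(\de y)^*=-\pa(y^*),\qquad \|\pa y\|_2=\|\de y\|_2.
\end{equation}

\subsection{A Sobolev inequality}

With one fixed constant in place of $\eps$, the next estimate is Ladyzhenskaya's
inequality (see \cite{XXY} for Sobolev embeddings on noncommutative tori). For
$\theta=0$ that constant cannot be made small.

\begin{lem}\label{sobolev}
For every $\eps>0$ there is a constant $C_\eps$ such that for all $y\in M_n(A)$
$$\|y^*y\|_2\le\eps\|y\|_2\|\de y\|_2+C_\eps\|y\|_2^2.$$
\end{lem}

\begin{proof}
For $j\ge0$ let $I_j=\{a\tau+b\in\Ga:|a|,|b|\le2^j\}$. We first find numbers
$\eta_j\to0$ such that
\begin{equation}\label{bernstein}
\|x\|\le\eta_j2^j\|x\|_2\quad\text{whenever }x=\sum\nolimits_{v\in I_j}x_vU_v.
\end{equation}
Let $\omega$ be a state of the $C^*$-completion of $A$, and let $\rho$ be the
rank one projection onto the cyclic vector of its GNS representation. Conjugation
by the $U_v$ is a unitary action of $\Ga$ on Hilbert--Schmidt operators. Let
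$\rho_j$ be the average of $U_v\rho U_v^*$ over
$J_j=\{a\tau+b\in\Ga:0\le a,b<2^{j+1}\}$. Its squared Hilbert--Schmidt norm is
$$h_j(\omega)=16^{-j-1}\sum_{v,w\in J_j}|\omega(U_{v-w})|^2
\ \ge\ 4^{-j-2}\sum_{v\in I_j}|\omega(U_v)|^2.$$
By the mean ergodic theorem $\rho_j$ converges to a positive Hilbert--Schmidt
operator commuting with $A$. Its eigenspaces for nonzero eigenvalues are
finite-dimensional and $A$-invariant. Taking determinants in
$U_\tau U_1=e^{2\pi i\theta}U_1U_\tau$ shows that they vanish. Hence
$h_j(\omega)\to0$. Also $h_{j+1}\le h_j$, because $\rho_{j+1}$ is an average of
four conjugates of $\rho_j$. The $h_j$ are continuous on the compact space of
states, so $\max h_j\to0$ by Dini's theorem. Since
$\|x\|\le2\sup_\omega|\omega(x)|$ for $x\in A$, the Cauchy--Schwarz inequality
gives \eqref{bernstein} with $\eta_j=8(\max h_j)^{1/2}$. It extends to matrices
$x=(x_{kl})$, as $\|x\|^2\le\sum\|x_{kl}\|^2$.

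Now put $I_{-1}=\emptyset$, $t_j=\sum_{v\notin I_{j-1}}y_vU_v$ and
$x_j=t_j-t_{j+1}$. Then
$$y^*y=\sum_{j\ge0}(t_j^*t_j-t_{j+1}^*t_{j+1})
=\sum_{j\ge0}(x_j^*t_j+t_{j+1}^*x_j).$$
Applying \eqref{bernstein} to $x_j$ we get
$$\|y^*y\|_2\le2\sum_j\eta_j2^j\|t_j\|_2^2=\sum_vc(v)|y_v|^2,\qquad
c(v)=2\sum_{j:\,v\notin I_{j-1}}\eta_j2^j.$$
As $\eta_j\to0$, we have $c(v)=o(|v|)$, so $c(v)\le\eps|v|+C_\eps$. Finally,
$\sum|v||y_v|^2\le\|y\|_2\|\de y\|_2$.
\end{proof}

\subsection{Kernels and cokernels}

\begin{prop}\label{abelian}
The kernel and the cokernel of a morphism of holomorphic bundles are finitely
generated projective modules. Hence $\HH$ is abelian, and a sequence in $\HH$ is
exact if and only if it is exact as a sequence of modules.
\end{prop}

\begin{proof}
Arbitrary $B$-modules with an operator satisfying \eqref{leibniz} form an abelian
category, so only the first assertion needs proof. By section~\ref{gen-sec} we
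may forget $G$ and, extending the morphism by zero, assume that it is a matrix
$f\colon(A^n,\de+\phi)\to(A^n,\de+\psi)$. For $s>0$ put
$$u=\begin{pmatrix}1\\ sf\end{pmatrix}(1+s^2f^*f)^{-1/2},\qquad
p=p_s=uu^*,\qquad q=1-p,\qquad y=\de p.$$
By (F1) these are matrices over $A$. We have $u^*u=1$, and $p$ projects onto the
graph of $sf$. This graph is stable under $\de+\Phi$, where
$\Phi=\phi\oplus\psi$. Therefore
\begin{equation}\label{hol-proj}
qy=-q\Phi p.
\end{equation}

We first bound $\|y\|_2$. From $p^2=p$ we get $py=yq=-(q\,\pa p)^*$. As $qu=0$,
\begin{align*}
\|qy\|_2^2&=\|q\,\de u\|_2^2=\|\de u\|_2^2-\|u^*\de u\|_2^2,\\
\|py\|_2^2&=\|q\,\pa u\|_2^2=\|\pa u\|_2^2-\|u^*\pa u\|_2^2.
\end{align*}
The right-hand sides are equal by \eqref{conj}, since
$(u^*\de u)^*=-\pa(u^*)u=u^*\pa u$. Thus
$\|y\|_2^2=2\|qy\|_2^2\le2\|\Phi\|_2^2$ for all $s$.

Next we bound $\|\Delta p\|_2$. Put $b=\pa(q\Phi p)$. By the previous step
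$\|b\|_2$ is bounded independently of $s$. Applying $\pa$ to \eqref{hol-proj} and
using $\pa q=y^*$, we find $q\Delta p=-y^*y-b$. Applying $\Delta$ to $p^2=p$ now
gives
$$\Delta p=q\Delta p+(q\Delta p)^*+yy^*+y^*y=yy^*-y^*y-b-b^*.$$
Here $\|yy^*\|_2=\|y^*y\|_2$ and $\|\de y\|_2=\|\Delta p\|_2$. By
Lemma~\ref{sobolev},
$$\|\Delta p\|_2\le2\eps\|y\|_2\|\Delta p\|_2+2C_\eps\|y\|_2^2+2\|b\|_2.$$
Choose $\eps$ so that $2\eps\|y\|_2\le\frac12$ for all $s$. It follows that
$\|\Delta p_s\|_2$ is bounded.

The terms of the Fourier series of $p_s$ with $|v|>R$ have total norm at most
$\|\Delta p_s\|_2(\sum_{|v|>R}|v|^{-4})^{1/2}$, which tends to $0$ uniformly in
$s$ as $R\to\infty$. So the bounded family $(p_s)$ is precompact in the
$C^*$-norm. In particular, the upper left blocks $(1+s^2f^*f)^{-1}$ converge in
norm along some sequence $s\to\infty$. Hence the characteristic function of
$\{0\}$ is continuous on the spectrum of $f^*f$. By (F1) the corresponding
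spectral projection $e$ lies in $M_n(A)$, and so does $h=(f^*f+e)^{-1}f^*$. We
have $fhf=f(1-e)=f$, so the kernel and the image of $f$ are direct summands of
$A^n$.
\end{proof}

\subsection{Ext-spaces}\label{ext-sec}

For holomorphic bundles $P$ and $P'$ consider the operator $df=\nb f-f\nb$ on
$\Hom_A(P,P')$. Realize $P$ and $P'$ as summands of $(A^n,\de+\phi)$ and
$(A^n,\de+\psi)$. Then $\Hom_A(P,P')$ is a direct summand of $M_n(A)$, compatibly
with the operator $df=\de f+\psi f-f\phi$. Let $H_s$ be the completion of
$\Hom_A(P,P')$ in the Sobolev norm $(\sum(1+|v|)^{2s}|f_v|^2)^{1/2}$.

\begin{lem}\label{fredholm}
The operator $d\colon H_1\to H_0$ is Fredholm, and has the same kernel and
cokernel as $d$ on $\Hom_A(P,P')$. The pairing $\tr(hf)$ identifies the dual of
this cokernel with $\{h\in\Hom_A(P',P):dh=0\}$.
\end{lem}

\begin{proof}
Multiplication by a matrix over $A$ is bounded in every Sobolev norm, so we may
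assume that $P$ and $P'$ are free. The diagonal operator $\de\colon H_1\to H_0$
is Fredholm, and $d-\de$ is compact because the inclusion $H_1\subset H_0$ is. If
$f\in H_s$ and $df$ is smooth, then $\de f\in H_s$, so $f\in H_{s+1}$. By
induction $f$ is smooth. Together with the density of $M_n(A)$ in $H_0$, this
gives the assertion on kernels and cokernels. Finally,
$\tr(h\,df)=-\tr(dh\,f)$, where $dh=\de h+\phi h-h\psi$. So the annihilator of
$dH_1$ consists of the square-summable solutions of $dh=0$, and these are smooth.
\end{proof}

The group $G$ acts on $\Hom_A(P,P')$ by conjugation, with eigenspaces
$$C^k(P,P')=\{f: f(xW_g)=g^{-k}f(x)W_g\text{ for all }x,g\},\qquad k\in\Z/m\Z.$$
By \eqref{leibniz}, $d$ maps $C^k$ to $C^{k+1}$. An extension of $P$ by $P'$ has a
$B$-linear splitting $\sigma$ and is determined by $d\sigma$, which can be any
element of $C^1(P,P')$. Changing $\sigma$ adds an element of $dC^0$. Thus in $\HH$
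$$\Hom(P,P')=\ker(d\colon C^0\to C^1),\qquad \Ext^1(P,P')=C^1/dC^0.$$
Both spaces are finite-dimensional by Lemma~\ref{fredholm}. The trace is
$G$-invariant, so $C^k(P,P')$ pairs nontrivially only with $C^{-k}(P',P)$. This
gives Serre duality:
\begin{equation}\label{serre}
\Ext^1(P,P')^*\simeq\{h\in C^{-1}(P',P):dh=0\}.
\end{equation}
The functor $C^1(P,-)$ is exact, so $\Ext^1(P,-)$ preserves surjections. Hence
the Yoneda product of any two extensions is zero. This means that $\HH$ is
\emph{hereditary}: $\Ext^i=0$ for $i\ge2$.

The last lemma of this section is a periodic version of the usual proof that a
bounded operator has nonempty spectrum.

\begin{lem}\label{liouville}
If $X\in\HH$ and $\Ext^*(B_w,X)=0$ for all $w\in\C$, then $X=0$.
\end{lem}

\begin{proof}
Evaluation at $1$ identifies each $C^k(B_w,X)$ with $X$, and $d$ with $\nb-w$. So
$\nb-w$ is bijective on $X$. By Lemma~\ref{fredholm}, applied to $(A,\de+w)$ and
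$X$, it is an isomorphism $H_1\to H_0$ between Sobolev completions of $X$. Its
inverse $R(w)$ is an entire function with values in bounded operators on $H_0$.
By \eqref{leibniz}, right multiplication by $U_v$ conjugates $R(w)$ into
$R(w+v)$. This multiplication is unitary on $H_0$, so $\|R(w)\|$ is
$\Ga$-periodic. By Liouville's theorem $R$ is constant, and $R^2=R'=0$. As $R(w)$
is injective, $X=0$.
\end{proof}

\section{Fock modules and the tilting bundle}

\subsection{The covering $E\to\PP^1$ and the algebra $\La$}\label{cover-sec}

Let $E=\C/\Ga$. The form $dz$ is not $G$-invariant, so $E/G$ has genus zero. Let
$\pi\colon E\to E/G=\PP^1$ be the projection. For $\la\in\PP^1$ write
$\pi^*\la=m_\la D_\la$ with $D_\la$ reduced. Let $\la_1,\dots,\la_r$ be the branch
points, and put $m_i=m_{\la_i}$, $D_i=D_{\la_i}$. An element $g\ne1$ has
$|1-g|^2$ fixed points on $E$, that is, $4,3,2,1$ fixed points if its order is
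$2,3,4,6$. Hence for $m=2,3,4,6$ the multiplicities $(m_i)$ are
$$(2,2,2,2),\qquad(3,3,3),\qquad(2,4,4),\qquad(2,3,6).$$

\begin{defi}
The quiver $Q$ has vertices $0$, $1$ and $(i,j)$, where $1\le i\le r$ and
$1\le j<m_i$. It has two arrows $0\to1$, identified with a basis of
$H^0(\PP^1,\OO(\infty))$, and for each $i$ a chain
$$1\xrightarrow{e_i}(i,m_i-1)\to\dots\to(i,1).$$
Let $L_i\subset H^0(\PP^1,\OO(\infty))$ be the line of sections vanishing at
$\la_i$. We compose paths like maps, and let $\La$ be the quotient of $\C Q$ by
the quadratic relations $e_iL_i=0$.
\end{defi}

This is known as a squid algebra. Its quiver is acyclic and has
$2+\sum(m_i-1)=6,8,9,10$ vertices in the four cases.

\subsection{Fock modules with poles}

Choose $\kappa>0$ with $\kappa\operatorname{Im}\tau\equiv\pi\theta\pmod{2\pi}$.
For a meromorphic function $f$ on $\C$ set
$$(fU_v)(z)=e^{\kappa(\bar vz-|v|^2/2)}f(z-v),\qquad (fW_g)(z)=f(gz),\qquad
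\nb f=zf.$$
Since $\operatorname{Im}(\bar vw)=-\det(v,w)\operatorname{Im}\tau$, the operators
$U_v$ and $W_g$ satisfy the relations of $B$. The identities \eqref{leibniz} for
them are immediate.

Let $D$ be an effective $G$-invariant divisor on $E$, viewed also as a periodic
divisor on $\C$. Let $\MM(D)=H^0(\C,\OO(D))$ be the space of meromorphic functions
with poles bounded by $D$, with its usual Fr\'echet topology (locally uniform
convergence after clearing the poles). Define $F(D)\subset\MM(D)$ by the
condition that $fU_v$ tends to zero in $\MM(D)$ faster than any power of
$|v|^{-1}$.

For $f\in F(D)$ and $\sum a_vU_v\in A$ the series $\sum a_vfU_v$ converges. Its
sum lies in $F(D)$, because a convolution of rapidly decreasing sequences
decreases rapidly. The operators $W_g$ and $\nb$ also preserve $F(D)$. So $F(D)$
is a $B$-module satisfying \eqref{leibniz}. Thanks to the Gaussian factor, $F(D)$
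contains all rational functions in $\MM(D)$. For $D\le D'$ we have
$F(D)=F(D')\cap\MM(D)$, since $\MM(D)$ is a closed subspace of $\MM(D')$.

The module $F=F(0)$ consists of the entire functions $f$ for which
$|f(z)|e^{-\kappa|z|^2/2}$ decreases rapidly. It is the basic Heisenberg module:

\medskip\noindent
(F2) \emph{The Bargmann transform identifies $F$ with the Schwartz space
$\mathcal S(\R)$, and the $U_v$ with the Weyl operators of a lattice in $\R^2$}
\cite{Ba}. \emph{This $A$-module is finitely generated and projective}
\cite{Co,Ri}.
\medskip

Thus $F\in\HH$. Call a divisor \emph{small} if it has the form $aD_\la$ with
$\la\in\PP^1$ and $0\le a\le m_\la$.

\begin{lem}\label{residues}
Let $w\in\C$ lie over $\la\in\PP^1$, and let $M_a=F(aD_\la)/F((a-1)D_\la)$. Then
$$B_w\simeq M_1\oplus\dots\oplus M_{m_\la},$$
compatibly with $\nb$. Consequently, $F(D)\in\HH$ for every small divisor $D$.
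\end{lem}

\begin{proof}
Let $\gamma$ generate the stabilizer of $w\bmod\Ga$ in $G$. It has order $m_\la$.
Let $G'\subset G$ be a set of representatives modulo this stabilizer, and put
$f_a=(z-w)^{-a}$. The only pole of $f_aU_vW_g$ is $g^{-1}(w+v)$. For
$(v,g)\in\Ga\times G'$ these points run exactly once through $D_\la$. Given
$f\in F(aD_\la)$, let $c_{v,g}$ be the coefficient of $(z-w)^{-a}$ in
$fW_g^{-1}U_v^{-1}$. It decreases rapidly in $v$, and the $c_{v,g}$ are the unique
coefficients for which $f=\sum c_{v,g}f_aU_vW_g$ in $M_a$. So
$M_a=\bigoplus_{g\in G'}f_aAW_g$, where $f_aA\subset M_a$ is free on $f_a$.

Put $t=U_{\gamma w-w}W_\gamma$. Comparing leading terms at $w$ gives
$f_at=c\gamma^{-a}f_a$ in $M_a$, with $c\ne0$ independent of $a$. These
eigenvalues are distinct for $1\le a\le m_\la$. Let
$\xi=(f_1,\dots,f_{m_\la})\in\bigoplus M_a$. By Vandermonde's determinant the
vectors $\xi t^k$, $0\le k<m_\la$, are a basis of $\bigoplus\C f_a$. Since $B$ is
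the direct sum of the spaces $t^kAW_g$ with $0\le k<m_\la$ and $g\in G'$, the map
$b\mapsto\xi b$ is a bijection $B_w\to\bigoplus M_a$. It commutes with $\nb$
because $\nb\xi=w\xi$.

In particular, each $M_a$ is finitely generated and projective. By induction on
$a$, so is $F(aD_\la)$.
\end{proof}

\begin{prop}\label{homs}
Let $D$ and $D'$ be small divisors. Then $\Ext^1(F(D),F(D'))=0$, and the morphisms
$F(D)\to F(D')$ are the multiplications by $G$-invariant elliptic functions $h$
with $(h)\ge D-D'$ (including $h=0$).
\end{prop}

\begin{proof}
An elliptic function $h$ with $(h)\ge D-D'$ gives a continuous map
$\MM(D)\to\MM(D')$ commuting with $z$ and with all $U_v$. So it gives an
$A$-linear map $F(D)\to F(D')$ commuting with $\nb$. Conversely, let $\sigma$ be
such a map, and put $h=\sigma(1)$. For $f\in F(D)$ and a point $w$ outside $D$ and
$D'$ write $f=f(w)+(z-w)\tilde f$. Then $\tilde f\in F(D)$, because
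$$\tilde fU_v=(z-w-v)^{-1}\cdot\bigl((f-f(w))U_v\bigr).$$
Applying $\sigma$ and evaluating at $w$ gives $\sigma(f)(w)=h(w)f(w)$. Thus
$\sigma$ is multiplication by $h$. As $\sigma$ commutes with the $U_v$, the
function $h$ is elliptic. Applying $\sigma$ to rational functions shows that
$(h)\ge D-D'$.

Such a map lies in $C^0$ if and only if $h$ is $G$-invariant, which proves the
assertion on morphisms. It lies in $C^{-1}$ if and only if the form $h\,dz$ is
$G$-invariant. By \eqref{serre}, the dual of $\Ext^1(F(D),F(D'))$ therefore
consists of invariant meromorphic $1$-forms on $E$ with divisor at least $D'-D$.
Such a form equals $\pi^*\alpha$ for a form $\alpha$ on $\PP^1$, and its poles are
bounded by $D\le\pi^*\la$ for some $\la$. Its order over a point $\mu$ is
$m_\mu(\operatorname{ord}_\mu\alpha+1)-1$. Hence $\alpha$ is regular outside $\la$
and has at most a simple pole at $\la$. So $\alpha=0$.
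\end{proof}

\subsection{Proof of Theorem \ref{main}}

By section~1 the category $\HH$ is abelian and hereditary, with
finite-dimensional $\Hom$ and $\Ext^1$.

Put $F'=F(\pi^*\infty)$. Invariant elliptic functions are rational functions on
$\PP^1$, so $\Hom(F,F')=H^0(\PP^1,\OO(\infty))$ by Proposition~\ref{homs}. A
function with divisor $\la-\infty$ identifies $F(\pi^*\la)$ with $F'$. Using this
identification, define $P_i^j$ and $S_i^j$ for $1\le j<m_i$ by the exact sequences
\begin{equation}\label{seq}
0\to P_i^j=F((m_i-j)D_i)\to F'\to S_i^j\to0.
\end{equation}
We claim that
\begin{equation}\label{collection}
(F,\ F',\ S_1^{m_1-1},\dots,S_1^1,\ \dots,\ S_r^{m_r-1},\dots,S_r^1)
\end{equation}
is a full strong exceptional collection whose direct sum $V$ has
$\End(V)\simeq\La$.

By Proposition~\ref{homs} there is no $\Ext^1$ among $F$, $F'$ and the $P_i^j$.
An invariant function with poles bounded by $(m_i-1)D_i$ is constant. Hence all
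morphisms among these bundles, other than those from $F$ to $F'$, are multiples
of identities and of the inclusions
$$F\subset P_i^{m_i-1}\subset\dots\subset P_i^1\subset F'.$$
The composite of this chain spans $L_i\subset\Hom(F,F')$. The long exact sequences
of \eqref{seq} now give
\begin{gather*}
\Ext^*(S_i^j,F)=\Ext^*(S_i^j,F')=0,\\
\Ext^*(F',S_i^j)=\C,\qquad \Ext^*(F,S_i^j)=\Hom(F,F')/L_i,
\end{gather*}
the last two spaces being in degree $0$. Since $\Ext^*(S_i^j,F')=0$ and
$\Ext^*(F',P_k^l)=0$, they also give
$$\Ext^*(S_i^j,S_k^l)\simeq\Ext^{*+1}(S_i^j,P_k^l)\simeq\Ext^*(P_i^j,P_k^l).$$
So $\Ext^*(S_i^j,S_k^l)$ is spanned by the natural surjection if $i=k$ and
$j\ge l$, and is zero otherwise. Thus \eqref{collection} is a strong exceptional
collection. Sending the vertices $0,1,(i,j)$ to $F,F',S_i^j$, and the arrows of
the chains to the natural surjections, identifies $\La$ with $\End(V)$.

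To prove fullness we use Bondal's theorem \cite[Theorem 3.2]{Bo}.

\medskip\noindent
(F3) \emph{In a $\C$-linear triangulated category with finite-dimensional spaces
$\bigoplus_n\Hom(X,Y[n])$, an exceptional collection generates an admissible
subcategory. In particular, it generates the whole category if its right
orthogonal is zero.}
\medskip

As $\HH$ is hereditary, every object of $D^b(\HH)$ is the sum of its shifted
cohomology objects. So it suffices to show that $X\in\HH$ and $\Ext^*(V,X)=0$
imply $X=0$. For a small divisor $D$ the bundle $F(D)$ is isomorphic to $F$, to
$F'$ or to some $P_i^j$. By \eqref{seq} we get $\Ext^*(F(D),X)=0$. By
Lemma~\ref{residues} it follows that $\Ext^*(B_w,X)=0$ for all $w$. Hence $X=0$ by
Lemma~\ref{liouville}, and the claim is proved.

Let $\add V$ be the category of finite direct sums of members of
\eqref{collection}. The natural functor $K^b(\add V)\to D^b(\HH)$ is fully
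faithful because $\Ext^{>0}(V,V)=0$, and essentially surjective because the
collection is full. The functor $\Hom(V,-)$ identifies $\add V$ with the category
of finitely generated projective right $\La$-modules. Since $Q$ is acyclic, $\La$
has finite global dimension. Therefore
$D^b(\HH)\simeq K^b(\add V)\simeq D^b(\modL)$.
\qed

\subsection{Proof of Theorem \ref{K-thm}}

The map $K_0(\HH)\to K_0(B)$ is surjective by section~\ref{gen-sec}. The members
of \eqref{collection} form a basis of $K_0(\HH)$, and in this basis the Euler form
$\chi=\dim\Hom-\dim\Ext^1$ is unitriangular, hence nondegenerate. To prove
injectivity it is thus enough to show that $\chi(P,P')$ depends only on the
underlying $B$-modules.

In the notation of section~\ref{ext-sec}, an element $g\in G$ acts on
$\Hom_A(P,P')$ by $f\mapsto\alpha\,g(f)\beta$ for some matrices $\alpha,\beta$ over
$A$. This action extends to $H_0$ and $H_1$. By Lemma~\ref{fredholm},
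$\chi(P,P')$ is therefore the index of $d$ as an operator from the closure of
$C^0$ in $H_1$ to the closure of $C^1$ in $H_0$. Changing the holomorphic
structures changes only $\phi$ and $\psi$. This adds a compact operator to $d$ and
preserves the index.
\qed

\end{document}
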